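# The four-site model with one Higgs boson: maximal unitarity delay and Drell-Yan couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider moose models with $K$ extra triplets of gauge bosons and a single scalar, the Higgs boson, whose coupling to $W$ pairs is $\kappa_V$ times the Standard Model one. For nearest-neighbour links we find the highest possible coupled-channel unitarity cutoff in closed form, for every $K$ and $\kappa_V$. With four sites it rises from 3 TeV in the Higgsless case to 19 TeV at $\kappa_V=0.97$. Non-local link terms raise it further, but we prove that no two-derivative Lagrangian can beat the scaling $\Lambda^2\sim (K+1)v^2/(1-\kappa_V^2)$. In the optimal nearest-neighbour model, the lightest resonance can saturate the model-independent limit on its Drell-Yan coupling.

## 1. Introduction

In Higgsless models, vector resonances postpone the violation of unitarity in vector-boson scattering. A linear moose with $K$ extra triplets gains a factor $\sqrt{K+1}$ in energy [1]. The price is a tension with the ElectroWeak Precision Tests (EWPT), which can be relieved by direct couplings between the resonances and the Standard Model (SM) fermions [2]. Accomando, De Curtis, Dominici and Fedeli [3,4] showed that the four-site model, $K=2$, is unitary up to 3 TeV and passes the EWPT with sizeable fermion couplings. This opens the Drell-Yan channel at the LHC.

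The Higgs discovery excluded that model in its original form. A scalar with free couplings was added in [5], where unitarity was imposed only on amplitudes with external SM bosons. Inelastic channels were studied in [6] for one parity-symmetric resonance plus the Higgs. For models without a Higgs, Kahn and Thaler [7] asked whether non-local link terms can raise the cutoff. They found that small ones do not in a cyclic moose at fixed average mass, although they can in a three-site model of QCD.

We treat any number of sites, arbitrary Higgs couplings and all longitudinal two-body channels together. We solve the nearest-neighbour problem exactly, go beyond its optimum with non-local terms, and bound the most general model. We then turn to the EWPT and the Drell-Yan rate. All results are analytic and at tree level.

## 2. Unitarity and EWPT bounds

### 2.1 Model and amplitudes

The gauge group is $SU(2)_L\times SU(2)^K\times U(1)_Y$, with sites $i=0,\dots,K+1$. Let $\omega_i$ be the gauge field at site $i$ times its coupling. With custodial symmetry and one singlet scalar $h$, the most general two-derivative Lagrangian is, in the unitary gauge,

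$$
\mathcal L=\tfrac12(\partial h)^2-V(h)+\tfrac18\sum_{i<j}c_{ij}(h)\,(\omega^a_i-\omega^a_j)^2 , \tag{1}
$$

plus the Yang-Mills terms. The $c_{ij}$ may have either sign.

We call a function $\phi_i$ on the sites a *profile*. With $\Delta\phi=\phi_i-\phi_j$, define

$$
E(\phi,\psi)=\sum_{i<j}c_{ij}(0)\,\Delta\phi\,\Delta\psi,\qquad
H(\phi,\psi)=\tfrac12\sum_{i<j}c'_{ij}(0)\,\Delta\phi\,\Delta\psi,\qquad
k(\phi)=\sum_{i<j}c_{ij}(0)\,(\Delta\phi)^4 .
$$

We also write $k$ for the associated symmetric four-linear form. Absence of ghosts makes $\|\phi\|^2=E(\phi,\phi)$ positive definite modulo constants.

Let $y$ minimize $\|y\|$ subject to $y_0=0$ and $y_{K+1}=1$. Then $\|y\|=v=246$ GeV, which we take as the unit of mass. In these units

$$
E(y,\phi)=\phi_{K+1}-\phi_0,\qquad \kappa_V=H(y,y).
$$

We define the cutoff as in [4]. We use the equivalence theorem at energies above all masses and keep the terms linear in $s$. The channels are all pairs made of longitudinal bosons and $h$. Then $\Lambda$ is the energy at which the largest partial-wave eigenvalue reaches modulus one. We set

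$$
x=\Lambda_0^2/\Lambda^2,\qquad \Lambda_0=\sqrt{16\pi}\,v=1.75\ \text{TeV}.
$$

These amplitudes are given by the curvature of field space [8]. For orthonormal directions $X,Y$, one has $\mathcal A(XX\to YY)=s\,\mathrm{sec}(X,Y)$, where sec is the sectional curvature.

At fixed $h$, field space is $SU(2)^{K+1}$ with the invariant metric $E/4$ and brackets $[\phi T^a,\psi T^b]=\phi\psi\,\epsilon^{abc}T^c$. Its curvature is [9]

$$
\langle R(X,Y)Y,X\rangle=-\tfrac34|[X,Y]|^2-\tfrac12\langle[X,[X,Y]],Y\rangle-\tfrac12\langle[Y,[Y,X]],X\rangle+|U(X,Y)|^2-\langle U(X,X),U(Y,Y)\rangle,
$$

where $2\langle U(X,Y),Z\rangle=\langle[Z,X],Y\rangle+\langle X,[Z,Y]\rangle$.

Take $\phi,\psi$ orthonormal. On the planes $(\phi T^1,\phi T^2)$ and $(\phi T^3,\psi T^3)$ the $U$ terms vanish. The first plane has curvature $4E(\phi^3,\phi)-3\|\phi^2\|^2$, which equals $k(\phi)$ term by term in $c_{ij}$. The second is flat. Higgs exchange enters through the Gauss equation, with second fundamental form $H$.

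The isospin-singlet state of two $\phi$ quanta has $a_0=s\,\mathrm{sec}/16\pi$, and the neutral transition $\phi\phi\to\psi\psi$ has $a_0=s\,\mathrm{sec}/32\pi$. Unitarity up to $\Lambda$ therefore requires

$$
|k(\phi)-H(\phi,\phi)^2|\le x\|\phi\|^4\quad\text{for all }\phi, \tag{2}
$$

$$
|H(\phi,\phi)H(\psi,\psi)-H(\phi,\psi)^2|\le 2x\quad\text{for orthonormal }\phi,\psi. \tag{3}
$$

Since $k(y)=1-3\|y-y^2\|^2\le1$, eq. (2) gives $\kappa_V^2\le1+x$. This is the known fact that vector resonances cannot compensate for an enhanced Higgs coupling [10]. From now on $\kappa_V^2<1$.

### 2.2 Nearest-neighbour links

Let only $c_{j-1,j}=f_j^2(h)$ be non-zero, with $f_j(h)$ arbitrary. This class contains the models of [3–5].

**Result 1.** *If $x\le1/(K+1)$, every such model obeys*

$$
\kappa_V^2\ \ge\ (1-Kx)^2\,\big[1-(K+1)x\big], \tag{4}
$$

*and equality is attained for every $K$ and $x$.*

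*Proof.* Put $p_j=1/f_j^2$ and $\lambda_j=f_j'/f_j$ at $h=0$. Then $\sum p_j=1$ and $\kappa_V=\sum p_j\lambda_j$.

The sectional curvature is $p_j-\lambda_j^2$ within link $j$, and $-\lambda_j\lambda_l$ between different links. The S-wave matrix on the singlet states of the links is thus $s/16\pi$ times $(p_j+\frac12\lambda_j^2)\delta_{jl}-\frac32\lambda_j\lambda_l$. Unitarity implies, for every real vector $\xi$,

$$
\sum_j\big(p_j-x+\tfrac12\lambda_j^2\big)\xi_j^2\ \le\ \tfrac32\Big(\sum_j\lambda_j\xi_j\Big)^2. \tag{5}
$$

Let $D=1-(K+1)x$. We may assume $D>0$, so some link has $p_j>x$. There is only one such link. Otherwise a vector $\xi$ supported on two of them and orthogonal to $\lambda$ would violate (5). Call this link $*$, and choose the sign of $h$ so that $\lambda_*\ge0$.

Take $\xi_*=1$ and $\xi_j=-t\,\mathrm{sgn}\,\lambda_j$ for $j\neq *$, with $0\le t\le1$. Writing $\ell=\sum_{j\ne*}|\lambda_j|$, eq. (5) gives

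$$
D+\tfrac12\lambda_*^2\le\tfrac32(\lambda_*-t\ell)^2 .
$$

At $t=0$ this yields $\lambda_*^2\ge D$. Hence $|\lambda_*-t\ell|\ge\sqrt D$ for all $t$, and by continuity $\lambda_*-\ell\ge\sqrt D$. Since $p_*\ge1-Kx>x$,

$$
\kappa_V\ge p_*\lambda_*-x\ell\ge(1-Kx)\sqrt D .
$$

For equality, take $K$ links independent of $h$ with $p_j=x$, and let $f_*(h)=f_*(0)(1+\sqrt D\,h)$. Field space is then a product of $K$ three-spheres of curvature $x$ and a cone. The cone has tangential curvature $p_*-D=x$, and its other components vanish. So the only growing amplitudes are those of $K+1$ decoupled Higgsless links, each with cutoff $\Lambda$. ∎

At $\kappa_V=0$, eq. (4) returns the flat moose of [1,4]. Near the SM it reads $1-\kappa_V^2\le(3K+1)x$. Each triplet then adds three times as much to $\Lambda^2(1-\kappa_V^2)$ as it does without a Higgs. The maximal cutoffs are:

| $\kappa_V$ | 0 | 0.90 | 0.97 | 0.99 |
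|---|---|---|---|---|
| no resonance | 1.75 TeV | 4.0 TeV | 7.2 TeV | 12.4 TeV |
| four sites | 3.0 TeV | 10.2 TeV | 18.8 TeV | 32.6 TeV |

### 2.3 Non-local link terms

**Result 2.** *There are four-site models with*

$$
1-\kappa_V^2=(6+\sqrt{21})\,x\,\big[1+O(\sqrt x)\big]. \tag{6}
$$

The coefficient, 10.58, exceeds the nearest-neighbour maximum for four sites, 7, and also that for five sites, 10. Near the SM the same six bosons thus give a cutoff higher by 23%.

*Proof.* With $d_j=\phi_j-\phi_{j-1}$, choose

$$
\sum_{i<j} c_{ij}(h)(\Delta\phi)^2=\frac{d_1^2+d_3^2}{x}+(f+\lambda h)^2\big[d_2-\gamma(d_1+d_3)\big]^2 .
$$

Minimizing gives $f^{-2}=1-2(1+\gamma)^2x$ and $\kappa_V=\lambda/f^3$.

First let $\lambda=1$. The last term then describes a canonical bidoublet $\Phi$, with left connection $\omega_1+\gamma(\omega_1-\omega_0)$ and right connection $\omega_2+\gamma(\omega_2-\omega_3)$. Field space is a vector bundle over the two outer three-spheres, whose Goldstone bosons we call $\pi$.

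Up to relative corrections $O(\sqrt x)$, the curvature can be evaluated at $\Phi=0$. There it consists of the curvature of the spheres and that of the connection. The latter is $\gamma(1+\gamma)$ times a fixed tensor, and $\gamma=-\frac12$ gives the Weinberg-Tomozawa amplitude [11]. Therefore

$$
\mathcal A(\pi\Phi\to\pi\Phi)=2\gamma(1+\gamma)\,x\,(s-u)\,\vec T_\pi\cdot\vec T_\Phi .
$$

The crossed process $\pi\pi\to\Phi\Phi$ is pure P-wave, and $\Phi\Phi\to\Phi\Phi$ vanishes.

Now set $\lambda^2=1-x$. At this order, the Gauss equation only adds the amplitude of a sphere of curvature $x$ among the three Goldstone bosons in $\Phi$.

The S-wave blocks $\pi\pi$, $\Phi\Phi$ and $\pi\Phi$ do not mix. In units of $xs/16\pi$, their largest eigenvalues have modulus $1$, $1$ and $3\gamma(1+\gamma)$. We take $\gamma=(\sqrt{21}-3)/6$, so that all three equal one.

In the same units, the diagonal P-wave blocks have norm at most $1/6$ and the $\pi\pi$–$\Phi\Phi$ block has norm $\sqrt2/9$. They do not affect the cutoff. Finally, $1-\kappa_V^2=[1+6(1+\gamma)^2]x+O(x^2)$, which is (6). ∎

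### 2.4 The general model

**Result 3.** *There is a numerical constant $C$ such that every model of the form (1), for any $K$, obeys*

$$
1-\kappa_V^2\le C\,(K+1)\,x. \tag{7}
$$

The models saturating (4) have $1-\kappa_V^2\ge(K+1)x$. The best cutoff therefore lies between $\Lambda_0\sqrt{(K+1)/(1-\kappa_V^2)}$ and $\sqrt C$ times this value, for all $K$ and all $\kappa_V^2<1$.

The proof finds a cut of the moose that the Higgs must unitarize. It then shows that a large $1-\kappa_V^2$ would force a second cut, which the same scalar cannot unitarize. We need the following lemma, proved in the Appendix. Here $N=K+2$.

**Lemma.** *Suppose $k(\psi)\ge-x\|\psi\|^4$ for all real $\psi$. Let $\phi$ be real and non-constant, and let $F(\zeta)$ be the profile $1/(\zeta-\phi_i)$. Any interval $I$ with $|I|^2\ge13000\,Nx\|\phi\|^2$ contains a point $\theta$, different from all $\phi_i$, such that*

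$$
J\equiv\int_{-\infty}^{\infty}\|F(\theta+i\eta)\|\,d\eta\le540\,\frac{\sqrt N\,\|\phi\|}{|I|}.
$$

The hypothesis follows from (2). Modulo constants, the indicator of $\{\phi_i>\theta\}$ equals $-\frac1{2\pi}\int F\,d\eta$, so its norm is at most $J/2\pi$.

*Proof of Result 3.* All implied constants are numerical. Fix a small number $\delta>0$. We may assume $Nx<\delta$, since otherwise (7) is trivial.

*Step 1: a first cut.* Apply the lemma to $y$ with $I=(0,1)$. This gives an indicator $\chi$ with $\chi_0=0$, $\chi_{K+1}=1$ and $1/p\equiv\|\chi\|^2=O(N)$. Thus $x/p=O(\delta)$. Also $E(y,\chi)=1$, so $p\le1$.

*Step 2: the Higgs is tied to this cut.* Let $\hat\chi=\sqrt p\,\chi$. Because $\Delta\chi\in\{0,\pm1\}$, we have $k(\hat\chi,\hat\chi,\hat\chi,\psi)=pE(\hat\chi,\psi)$. For unit $\psi\perp\chi$, eq. (2) and its polarization give

$$
H(\hat\chi,\hat\chi)^2=p+O(x),\qquad H(\hat\chi,\psi)=O(x/\sqrt p).
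$$

Eq. (3) then gives $H(\psi,\psi)=O(x/\sqrt p)$. Consequently, for every $\phi$,

$$
H(\phi,\phi)^2\ \text{ and }\ k(\phi)\ \text{ both equal }\ p\,E(\hat\chi,\phi)^4+O(x)\|\phi\|^4. \tag{8}
$$

Taking $\phi=y$ gives $\kappa_V^2=p^3+O(x)$. It remains to show that $q\equiv1-p$ is $O(Nx)$.

*Step 3: separating the two sides.* Polarizing (8),

$$
k(\chi,\chi,\phi,\psi)=O(x/p)\,\|\phi\|\,\|\psi\|\qquad\text{if }\phi\perp\chi. \tag{9}
$$

Only pairs of sites across the cut contribute to the left side. It equals $E(\phi,\psi)$ if $\phi$ and $\psi$ are supported on opposite sides. It equals $E(\chi,\phi\psi)$ if both are supported on $\{\chi=1\}$.

The profile $y'=y-p\chi$ is orthogonal to $\chi$, with $\|y'\|^2=q$ and $y'_{K+1}-y'_0=q$. Put

$$
\phi_+=\chi\,(y'-m_+),\qquad \phi_-=(1-\chi)(y'-m_-),
$$

choosing the constants $m_\pm$ so that $\phi_\pm\perp\chi$. Then $y'\perp\chi$ forces $m_+=m_-$, so $y'=\phi_++\phi_-$ modulo a constant.

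By (9), $\|\phi_+\|^2+\|\phi_-\|^2\le2q$. Moreover, one of $\phi_+$ and $-\phi_-$ takes a value at least $q/2$ at an end site. Call it $\phi$. Exchanging $\chi$ with $1-\chi$ if necessary, we may suppose that it is supported on $\{\chi=1\}$.

*Step 4: a second cut.* Suppose $q>Nx/\delta$. Apply the lemma to $\phi$ with $I=(q/4,q/2)$. We obtain $J=O(\sqrt{N/q})$ and a non-constant indicator $\chi'$ with $x\|\chi'\|^2=O(\delta)$.

The profile $\tilde F=F-1/\zeta$ is supported on $\{\chi=1\}$ and obeys $\zeta\tilde F=\phi\tilde F+\phi/\zeta$. Pairing with $\chi$ and using (9),

$$
\zeta\,E(\chi,F)=k(\chi,\chi,\phi,\tilde F)=O(x/p)\,\sqrt q\,\|F\| .
$$

Integrate along $\zeta=\theta+i\eta$, where $|\zeta|\ge q/4$. This gives

$$
pE(\chi,\chi')=O(xJ/\sqrt q)=O(\delta).
$$

But $k(\chi')=\|\chi'\|^2$, since $\chi'$ is an indicator. Eq. (8) and the Cauchy-Schwarz inequality now give

$$
1\le\big[pE(\chi,\chi')\big]^2+O(x)\|\chi'\|^2=O(\delta).
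$$

This is false for small $\delta$. Hence $q\le Nx/\delta$, and (7) follows. ∎

The constant $C$ produced by this argument is very large. Result 3 fixes the dependence on $K$ and $\kappa_V$, while the numerical statements rest on Results 1 and 2.

### 2.5 EWPT bounds

We return to nearest-neighbour links and add the universal direct fermion couplings $b_i$ of [2,3]. We work at leading order in $b_i$ and $g^2/g_i^2$.

The resonance profiles $\psi_n$ vanish at the end sites and satisfy

$$
\sum_i\frac{\psi_n(i)\psi_m(i)}{g_i^2}=\delta_{nm},\qquad E(\psi_n,\psi_m)=4M_n^2\delta_{nm}.
$$

On the internal sites write $y=\sum_n\rho_n\psi_n$. The charged-current coupling $a_n$, normalized to the SM one, is given by $g\,a_n=\sum_i[b_i-g^2(1-y_i)/g_i^2]\,\psi_n(i)$. In this basis the results of [2] read

$$
\epsilon_3=-g\sum_n a_n\rho_n,\qquad -\epsilon_1=\mathcal W\equiv\sum_n a_n^2\frac{M_W^2}{M_n^2}. \tag{10}
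$$

Here $\mathcal W$ is the $W$ parameter of [12], which is now measured in Drell-Yan tails [13]. It is a sum of positive terms, so $a_1^2\le\mathcal WM_1^2/M_W^2$ for any tower of universally coupled triplets.

The $b_i$ can be traded for the $a_n$. Maximizing on the plane $\epsilon_3=0$ at fixed $\mathcal W$ gives

$$
\max a_1^2=(1-\Omega)\,\mathcal W\,\frac{M_1^2}{M_W^2},\qquad \Omega=\frac{M_1^2\rho_1^2}{\sum_nM_n^2\rho_n^2}. \tag{11}
$$

The models of [3–5] have $g_1=g_2$ and $f_1=f_3$. With $z=M_1/M_2$, one finds $|\rho_2/\rho_1|=z^2$ and $1-\Omega=z^2/(1+z^2)$. This is always below $1/2$, and it equals $1/4$ at the 3 TeV optimum, $z^2=1/3$.

The cutoff does not depend on the gauge couplings. We can therefore take the optimal model of Result 1, with the Higgs on the central link, and fix a ratio $g_1/g_2<1$. Then $y_1=x$ and $y_2=1-x$. The mass matrix is diagonal up to relative terms $O(x)$, with $M_n\simeq g_nv/(2\sqrt x)$.

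It follows that $g_1\rho_1=O(x)$ and $g_2\rho_2\simeq1$, so that

$$
\Omega=O(x^2).
$$

The lightest triplet thus saturates the model-independent limit on its coupling, with $\epsilon_3=0$ and with the maximal nearest-neighbour cutoff.

## 3. $W_1^\pm$ and $Z_1$ Drell-Yan production at the LHC

We use the narrow-width approximation and compare with a sequential SM (SSM) $W'$ of the same mass, decaying only to fermions. If $B_f$ is the total fermionic branching ratio of $W_1$, then at the maximal coupling (11)

$$
\frac{\sigma(pp\to W_1\to l\nu)}{\sigma_{\rm SSM}}=a_1^2B_f=\mathcal W\,\frac{M_1^2}{M_W^2}\,(1-\Omega)\,B_f .
$$

The factor $(1-\Omega)B_f$ is independent of the mass and measures the visibility at a given $\mathcal W$.

The partial widths are

$$
\Gamma_f=\frac{12g^2a_1^2M_1}{48\pi},\qquad \Gamma_{WZ}=\frac{g_{1\pi\pi}^2M_1}{48\pi},\qquad g_{1\pi\pi}=\tfrac12\sum_jp_j\,[\psi_1(j-1)+\psi_1(j)].
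$$

The flat Higgsless model has $g_{1\pi\pi}^2v^2/M_1^2=8/27$. In our model this ratio is $x$, and $\Gamma_{Wh}\simeq\Gamma_{WZ}$ because the central link is almost a doublet. Hence

$$
(1-\Omega)B_f=\frac{81\,\mathcal W}{8+324\,\mathcal W}\quad\text{(flat Higgsless model)},\qquad
(1-\Omega)B_f\simeq\frac{24\,\mathcal W}{x+24\,\mathcal W}\quad\text{(this model)}.
$$

Take $\mathcal W=10^{-4}$, the order of the present LHC sensitivity, and $\kappa_V=0.97$, so that $x=0.0086$. The two factors are $1.0\times10^{-3}$ and $0.22$. The gain is about 200. A factor of four comes from the coupling and the rest from the smaller diboson width.

As an example, $M_1=5$ TeV gives $g_1\simeq3.8$, $a_1\simeq0.62$ and $\Gamma/M_1\simeq0.06$. The rate is about 8% of the SSM one. This mass is above the cutoff of the Higgsless four-site model and about a quarter of ours. The $Z_1$ couples to left-handed isospin with the same strength $g\,a_1$, while its hypercharge coupling is suppressed by $\rho_1=O(x)$.

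These are analytic estimates. We have not simulated events, applied the direct search limits or performed a global fit with loop corrections. As in [4], fermionic channels are not included in the definition of $\Lambda$.

## 4. Conclusions

With a single Higgs boson, the highest cutoff of a nearest-neighbour moose is given exactly by (4), and the 3 TeV of the four-site Higgsless model is its endpoint at $\kappa_V=0$. Non-local terms let four sites outperform five. No two-derivative model improves on the scaling $\sqrt{(K+1)/(1-\kappa_V^2)}$, although the best constant remains open. The optimal nearest-neighbour model also allows the largest Drell-Yan coupling compatible with the $W$ parameter.

## Appendix. Proof of the lemma

Put $\zeta=\theta+i\eta$ and $P=\|F\|^2$, with the Hermitian norm. Then $P>0$ and $P(\bar\zeta)=P(\zeta)$. Also $P\simeq\|\phi\|^2/|\zeta|^4$ at infinity. We take $x>0$ and set $r=|I|/(12\pi N)$.

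**(a) A differential inequality.** Let $\nabla_6^2=\partial_\theta^2+\partial_\eta^2+4\eta^{-1}\partial_\eta$ be the axially symmetric Laplacian of $\mathbb R^6$. We have

$$
|\Delta F|^2=\frac{(\Delta\phi)^2}{|\zeta-\phi_i|^2\,|\zeta-\phi_j|^2},
$$

and direct differentiation gives $\nabla_6^2|\Delta F|^2=-4|\Delta F|^4$.

Apply the hypothesis to $\psi=\mathrm{Re}(e^{i\alpha}F)$ and average over $\alpha$. The mean of $k(\psi)$ is $\frac38\sum c_{ij}|\Delta F|^4$, and the mean of $\|\psi\|^4$ is at most $\frac38P^2$. Therefore

$$
\nabla_6^2P\le4xP^2. \tag{12}
$$

**(b) An average bound.** Let $\mathcal D A=\nabla_6^2A-2|\nabla A|^2/A=-A^2\nabla_6^2(1/A)$ for positive $A$. This operator is superadditive, by the Cauchy-Schwarz inequality. Eq. (12) says $\mathcal D(1/P)\ge-4x$, while $\mathcal D(2x\eta^2)=4x$. Hence

$$
G=\frac{P}{1+2x\eta^2P}\quad\text{obeys}\quad\nabla_6^2G\le0\ \text{ for }\eta>0.
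$$

So $\int G\,d\theta$ is a concave function of $\eta^{-3}$, and it lies below its tangent at $\eta=\infty$:

$$
\int G\,d\theta\le\frac{\pi\|\phi\|^2}{2\eta^3}.
$$

The Cauchy-Schwarz inequality in $\theta$ gives $\int_Id\theta\int_r^\infty\sqrt G\,d\eta\le\pi\sqrt{24N}\,\|\phi\|$. Outside a subset of $I$ of measure at most $|I|/3$, we thus have

$$
\int_r^\infty\sqrt G\,d\eta\le J_0\equiv\frac{3\pi\sqrt{24N}\,\|\phi\|}{|I|}. \tag{13}
$$

The assumption on $|I|$ ensures that $6xJ_0^2<1$.

**(c) From $G$ to $P$.** Since $F$ is holomorphic, $\log P$ is subharmonic in the half-plane $\eta>0$. Combining this with (12),

$$
(\partial_\eta\log P)^2+4\eta^{-1}\partial_\eta\log P\le4xP.
$$

In terms of $Q=\eta\sqrt{xP}$, this reads $|\partial_\eta Q|\le\sqrt{xP}\,\sqrt{1+Q^2}$.

While $Q\le1$, we have $P\le3G$ and so $|\partial_\eta Q|\le\sqrt{6xG}$. Now $Q$ vanishes at infinity. For $\theta$ satisfying (13), it therefore stays below $\sqrt{6x}\,J_0<1$ for all $\eta\ge r$. Hence

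$$
\int_r^\infty\sqrt P\,d\eta\le\sqrt3\,J_0,\qquad r\sqrt{P(\theta+ir)}\le\sqrt6\,J_0. \tag{14}
$$

**(d) The strip $0\le\eta\le r$.** Here the number of sites enters, through an estimate of Cartan type for rational functions.

Let $\xi$ be a complex Gaussian profile, isotropic for the norm $\|\cdot\|$, and let $R(\zeta)=E(\xi,F(\zeta))$. Up to an additive constant, $\log P(\zeta)$ is the mean of $\log|R(\zeta)R(\bar\zeta)|$. The function $R$ is rational, with at most $N$ poles, all real, and at most $N$ zeros.

Compare $|R(\zeta)R(\bar\zeta)|$ at height $\eta\le r$ with its value at height $r$. A pole at $\phi_i$ contributes to the ratio a factor at most $1+r^2/(\theta-\phi_i)^2$. A zero at $\zeta_0$ contributes

$$
\frac{|(\theta-\zeta_0)^2+\eta^2|}{|(\theta-\zeta_0)^2+r^2|}\le\prod_\pm\Big(1+\frac{r^2}{|\theta-\zeta_0\pm ir|^2}\Big)^{1/2}.
$$

For every complex $w$, $\int\log(1+r^2/|\theta-w|^2)\,d\theta\le2\pi r$. It follows that

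$$
\int d\theta\,\sup_{0\le\eta\le r}\log\frac{P(\theta+i\eta)}{P(\theta+ir)}\le4\pi Nr=\frac{|I|}3 .
$$

The integrand is non-negative. Outside a second set of measure at most $|I|/3$, we therefore have $P(\theta+i\eta)\le e\,P(\theta+ir)$ for $0\le\eta\le r$.

Choose $\theta\in I$ outside both exceptional sets and different from all $\phi_i$. By (14),

$$
J\le2(\sqrt3+\sqrt{6e})\,J_0<540\,\frac{\sqrt N\,\|\phi\|}{|I|}.\qquad∎
$$
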